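# Non-perturbative ultraviolet bounds for lattice massive QED$_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabbri, Mastropietro and Renzi controlled the ultraviolet integration of lattice massive QED with Wilson fermions in two dimensions. We extend their result to three dimensions. For a charge below a threshold independent of the lattice spacing, the volume and the fermion mass, the effective action has a convergent cluster expansion. Its kernels, smeared at the scale of the boson mass, are bounded uniformly in these parameters, with no counterterms. For fixed non-zero fermion mass we obtain the same bounds for all Schwinger functions of the complete model. The proof integrates out the fermions, absorbs the vacuum polarization into the Gaussian measure, and controls the rest of the determinant by Gaussian concentration.

## 1 Introduction and main result

In massive quantum electrodynamics a Dirac field of mass $m$ and charge $\mathsf e$ is coupled to a vector field of mass $M$. The formal Euclidean action is
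$$\int d^dx\,\Big(\tfrac14F_{\mu\nu}F_{\mu\nu}+\tfrac12M^2A_\mu A_\mu+\bar\psi\big(\gamma_\mu(\partial_\mu+i\mathsf eA_\mu)+m\big)\psi\Big).$$
Wilson's discretization, with spacing $a$ in a box of side $L$, keeps the current conserved. In the regime $m\ll M\ll a^{-1}$, the ultraviolet problem is to integrate out the boson and the fermion modes above $M$, with estimates independent of $a$, $L$ and $m$. It was solved for $d=2$ in [FMR]. Here we treat $d=3$.

### 1.1 Previous results on the Massive QED

**Two dimensions.** Early lattice work includes [WC, BFS]. Theorem 1.4 of [FMR] bounds the kernels of the ultraviolet effective action uniformly in $a,L,m$, for $|\mathsf e|/M$ small. Its proof removes the boson first and analyses a fermionic theory. In $d=3$ that theory is non-renormalizable by power counting.

**Three dimensions.** The closest result is due to Dimock [D1]. For QED$_3$ with a massless photon, a massive fermion and tuned counterterms, he bounds the partition function in a fixed finite volume, uniformly in $a$. Correlation functions and the infinite volume limit are left open there [D2]. For scalar matter see [Ba1, Ki], and for the Yukawa model see [MS]. We know of no earlier bounds for spinor electrodynamics in $d=3$ that are uniform in both $a$ and $L$.

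### 1.2 The lattice massive QED$_d$

Let $d\in\{2,3\}$ and $\Lambda=a\mathbb Z^d/L\mathbb Z^d$, where $a=2^{-N}$ and $L$ is a power of 2. We write $\int dx=a^d\sum_x$ and $\int dp=L^{-d}\sum_p$. The symbols $|x|,|p|$ denote torus distances from $0$, and $\langle p\rangle=1+|p|$.

For $d=2$ take $\gamma_0=\sigma_3$, $\gamma_1=\sigma_2$. For $d=3$ take the usual four-component spinors, $\gamma_\mu=\sigma_{\mu+1}\oplus(-\sigma_{\mu+1})$. In both cases there are unitary matrices $\gamma_5,\mathcal C$ with $\gamma_5\gamma_\mu\gamma_5^{-1}=\mathcal C\gamma_\mu^T\mathcal C^{-1}=-\gamma_\mu$.

The fermionic action is $(\psi^+,(D_{\mathsf eA}+m)\psi^-)$, where
$$D_A=\frac1a\sum_\mu\Big(1-\tfrac{1-\gamma_\mu}2T^A_\mu-\tfrac{1+\gamma_\mu}2(T_\mu^A)^{-1}\Big),\qquad T_\mu^Au(x)=e^{iaA_\mu(x)}u(x+a\hat e_\mu).$$
For real $A$ each bracket is the identity minus a unitary operator, and
$$\operatorname{Re}D_A\ge0,\qquad D_A^*=\gamma_5D_A\gamma_5^{-1},\qquad D_{-A}=\mathcal CD_A^T\mathcal C^{-1},\qquad D_{A+c}=e^{-ic\cdot x}D_Ae^{ic\cdot x}.\tag{1.1}$$
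The last identity holds for constant $c$, in any region that does not wind around the torus. The boson measure $\mathbb P$ is Gaussian with covariance $g^A=(-\Delta+M^2)^{-1}$ (Feynman gauge). For $d=2$ this is the model of [FMR].

### 1.3 The ultraviolet integration

Let $h_M^*=\lfloor\log_2M\rfloor$. Fix a Gevrey-2 cut-off $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
$$\chi_*=\chi(2^{-h_M^*}|p|),\qquad g=(1-\chi_*)(D_0+m)^{-1},\qquad V=D_{\mathsf e(A+J)}-D_0 .$$
With $P_g$ the Grassmann integration of propagator $g$, define as in [FMR]
$$\mathcal W^{(u.v.)}(\psi;\varphi;J)=-\log\int P_g(d\zeta)\int\mathbb P(dA)\,e^{-(\psi^++\zeta^+,V(\psi^-+\zeta^-))-(\varphi,\psi+\zeta)}.\tag{1.2}$$
Its value at $\mathsf e=0$ is $\mathcal W_0=(\varphi,\psi)-(\varphi^+,g\varphi^-)$.

Let $\mathsf s=(1-\Delta/M^2)^{-3}$, and expand
$$(\mathcal W^{(u.v.)}-\mathcal W_0)(\mathsf s\psi;\mathsf s\varphi;\mathsf sJ)=L^d\mathcal F+\sum_{q+\tilde q+\ell\ge1}\int d\underline x\;W_{q,\tilde q,\ell}(\underline x)\,\psi^{\otimes q}\varphi^{\otimes\tilde q}J^{\otimes\ell}(\underline x).$$
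Here $q+\tilde q=2n$, and $n$ of the Grassmann fields carry the sign $+$. Summing also over spin, sign and vector indices, put
$$\|W\|_1^w=L^{-d}\int d\underline x\;e^{c_\star\sqrt{M\operatorname{diam}\underline x}}\,|W(\underline x)|.$$
The dimensionless charge and the scaling dimension are
$$\varepsilon=|\mathsf e|M^{(d-4)/2},\qquad D_{sc}=d-\tfrac{d-1}2q-\tfrac{d+1}2\tilde q-\tfrac{d-2}2\ell .$$

**Theorem 1.1.** *Let $d=2$ or $d=3$. There are $\varepsilon_\star,c_\star,C_\star,N_\star>0$ with the following property. Let $\mathsf e$ be real, $\varepsilon\le\varepsilon_\star$, $|m|\le M$, $N\ge h_M^*+N_\star$ and $L\ge2^{N_\star-h_M^*}$. Then (1.2) is well defined, and:*

1. *If $\nu$ is the least integer with $\nu\ge\max\{n,1\}$ and $\nu\equiv\ell \pmod 2$, then*
$$\|W_{q,\tilde q,\ell}\|_1^w\le C_\star^{n+\ell}M^{D_{sc}}\varepsilon^{\nu},\qquad|\mathcal F|\le C_\star\varepsilon^2M^{d-2}a^{-2}.\tag{1.3}$$
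2. *If $W^{[2]}$ is the Taylor polynomial of $W$ of degree 2 in $\mathsf e$, then*
$$\|W_{q,\tilde q,\ell}-W^{[2]}_{q,\tilde q,\ell}\|_1^w\le C_\star^{n+\ell}M^{D_{sc}}\varepsilon^3.\tag{1.4}$$
*For $|p|\le M$, the fermion and current two-point functions generated by (1.2) satisfy*
$$|\hat S^{(u.v.)}(p)-\hat g(p)|\le C_\star M^{-1}\varepsilon^2,\qquad|\hat\Sigma^{(u.v.)}(p)-\mathsf e^2\hat{\mathfrak B}(p)|\le C_\star M^2\varepsilon^3,\tag{1.5}$$
*where $\hat{\mathfrak B}$ is the one-loop polarization computed with $g$.*

**Remark 1.2.**

**1)** The new case is $d=3$. The bare mass, charge and wave function normalization are independent of $a$. By (1.4), the quartic kernel is the one-boson exchange up to $O(\varepsilon^3)$, so the interaction survives as $a\to0$.

**2)** We smear with $\mathsf s$ because in $d=3$ already the second-order self-energy behaves like $|x|^{-3}$, which is not integrable. The smearing costs nothing for the infrared field $\psi$. Its momenta satisfy $|p|\le M$, and there $\mathsf s$ is inverted by a rapidly decaying kernel.

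**3)** For the $\psi^{2n}$ kernel, (1.3) gives $(\varepsilon^2)^{\lceil n/2\rceil}$, against $(\varepsilon^2)^{\max\{1,2n/5\}}$ in [FMR]. In $d=2$, however, [FMR] has information that we do not recover: unsmeared kernels in the variables $e^{\pm ia\mathsf eJ}$, large momenta, and a chiral source.

### 1.4 Sketch of the proof

Up to a locally trace class factor, the fermionic determinant is the exponential of a gauge invariant functional $\Gamma(A)$, built from heavy Pauli–Villars fields. We write $\Gamma$ as a sum of local terms at lengths $2^{-h}$, using random walk expansions in the manner of [Ba2, BOS]. Since $\operatorname{Re}D_A\ge0$, these converge for every real field.

At scale $h$ there are $2^{3h}$ terms per unit volume, and the effective charge is $\mathsf e2^{-h/2}$. Odd orders cancel. The quadratic terms have divergent variance, and we put them in the Gaussian measure. Each remaining term has size $2^{-2h}$, which suggests a summable variance $2^{3h}2^{-4h}$. Three ingredients turn this count into a proof.

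* The Dirac operator is invertible in a typical field (Lemma 2.1). The argument is a matrix form of the paracontrolled method [GIP, AC].
* Adding a field $b$ creates at most $O(1+\|\nabla b\|_2^2)$ low modes (Lemma 2.2). Counting stopping regions for a Cameron–Martin shift is an idea familiar from rough paths [CLL].
* Talagrand's transport inequality converts these facts into exponential moments (Proposition 4.1). This is close in spirit to the variational method of [BG], which [BCCKM] applies to a matter determinant in the two-dimensional Higgs model.

A single cluster expansion then removes the dependence on the volume.

### 1.5 The complete model with massive fermions

Replacing $\chi_*$ by $0$ in (1.2) and setting $\psi=0$ gives the generating functional of the complete lattice model.

**Theorem 1.3.** *Fix $\vartheta\in(0,1]$. For $\vartheta M\le|m|\le M$, Theorem 1.1 holds with $\chi_*$ replaced by $0$, with constants depending on $\vartheta$. Thus all smeared truncated Schwinger functions of weakly coupled lattice massive QED$_3$ are bounded and decay at a stretched exponential rate, uniformly in $a$ and $L$.*

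The bounds on current correlations also hold without gauge fixing. Indeed, the Proca field is our $A$ plus an independent gradient, and the determinant is gauge invariant.

We prove uniform bounds, and do not prove uniqueness of the limit $a\to0$. Nor do we carry out the infrared integration for $m/M\to0$.

**Organization of the paper.** Section 2 treats the Dirac operator at unit scale. Section 3 sets up the multiscale expansion, and Section 4 bounds its divergent terms. Section 5 proves the theorems. The Gaussian estimates and the cluster expansion are in Appendices A and B.

## 2 The Dirac operator in a rough field

In this section the torus has spacing $a\le1$ and side at least $64$, and all constants are absolute. Throughout the paper, exponents are written for $d=3$; the inequalities also hold for $d=2$.

We write $\|\cdot\|$ for the operator norm and $\mathfrak S_r$ for the Schatten classes. We use two standard inequalities:
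$$\|f(x)F(p)\|_{\mathfrak S_r}\le C\|f\|_r\|F\|_r\quad(r\ge2),\qquad\|b-\bar b\|_{L^6(\mathsf Q)}\le C\|\nabla b\|_{L^2(\mathsf Q)}.\tag{2.1}$$
The first follows by interpolation between $r=2$ and $r=\infty$ [Si, Thm. 4.1]. The second is the lattice Poincaré–Sobolev inequality, for a cube $\mathsf Q$ of side at most $36$, with $\bar b$ the mean on $\mathsf Q$.

Let $Q=[-6,6]^d$. Fix a smooth $0\le\Theta\le1$, equal to $1$ on $[-4,4]^d$ and supported in $[-5,5]^d$. Let $V_1$ be the part of $D_{\Theta A}$ that is linear in $A$. For $k\ge0$ let $P_k$ project on $|p|\le2^k$, and set $D_{>k}^{-1}=(1-P_k)D_0^{-1}$. For complex $A$ with mean $\bar A$ on $Q$, define
$$[\![A]\!]=|\bar A|+a^{1/2}\|A\|_{L^{12}(Q)}+\sup_k2^{-5k/8}\|P_kV_1P_k\|+\sup_k\big(2^{-k/4}\|P_kV_1D^{-1}_{>k}V_1P_k\|\big)^{1/2}.\tag{2.2}$$
Note that $[\![zA]\!]=|z|[\![A]\!]$. In the next two lemmas $t$ is complex, with $1\le|t|\le50\operatorname{Re}t$.

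### 2.1 Small fields

**Lemma 2.1.** *There is $c_1\in(0,1]$ with the following property. Let $[\![A]\!]\le c_1$. Let $b$ be real with $\|b\|_6\le c_1|t|^{1/2}$, or complex with $\|b\|_6\le c_1$. Then*
$$\big\|(1+|p|/|t|)^{1/3}(D_{\Theta A+b}+t)^{-1}\big\|\le C/|t|.$$
*In particular, by (2.1), $\|\Theta(D_{\Theta A+b}+t)^{-1}\|_{\mathfrak S_{10}}\le C$.*

*Proof.* Put $\beta=[\![A]\!]$ and choose $k_0$ with $2^{k_0}\le|t|<2^{k_0+1}$. Let $\pi_{k_0}=P_{k_0}$, let $\pi_k=P_k-P_{k-1}$ for $k>k_0$, and set
$$\|u\|_\pm^2=\sum_{k\ge k_0}2^{\pm2(k-k_0)/3}\|\pi_ku\|_2^2 .$$
The symbol of $D_0$ is normal. Its eigenvalues lie in the closed right half-plane and have modulus at least $c|p|$. So $S=(D_0+t)^{-1}$ satisfies $\|S\pi_k\|\le C2^{-k}$ and $\|S\|_{-\to+}\le C/|t|$.

Let $V_\uparrow=\sum_{k>l}\pi_kV_1\pi_l$, $V_\downarrow=V_1-V_\uparrow$ and $V_2=D_{\Theta A+b}-D_0-V_1$. Then
$$D_{\Theta A+b}+t=(1+V_\downarrow S)S^{-1}(1+SV_\uparrow)-V_\downarrow SV_\uparrow+V_2.\tag{2.3}$$

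*First term.* Since $\|\pi_kV_1\pi_l\|\le\beta2^{5\max(k,l)/8}$,
$$\|SV_\uparrow\|_{+\to+}+\|V_\downarrow S\|_{-\to-}\le C\beta\sum_{k\ge l\ge0}2^{(k-l)/3-3k/8}\le C\beta .$$
For small $c_1$ the first term therefore has an inverse with $\|\cdot\|_{-\to+}\le C/|t|$.

*Second term.* Let $n=\max(k,l)$. The block $\pi_kV_\downarrow SV_\uparrow\pi_l$ equals $\pi_kV_1S(1-P_n)V_1\pi_l$, plus $\pi_kV_1S\pi_nV_1\pi_l$ if $k>l$. The latter has norm at most $C\beta^22^{n/4}$. In the former, write $S(1-P_n)=D_{>n}^{-1}-tSD_{>n}^{-1}$. Then (2.2) bounds it by
$$\beta^22^{n/4}+C\beta^2|t|\sum_{j>n}2^{5j/4-2j}\le C\beta^22^{n/4}.$$
As $\frac14<\frac13$, summing the blocks gives $\|V_\downarrow SV_\uparrow\|_{+\to-}\le C\beta^2|t|^{1/4}$.

*Third term.* We have $a|A|\le a^{1/4}\beta\le1$ on $Q$, and $a|\operatorname{Im}b|\le1$. So $V_2$ is a nearest-neighbour operator with coefficients bounded by $C(|b|+a|\Theta A|^2)$. Their $L^6$ norm is at most $Cc_1|t|^{1/2}$. Bernstein's inequality $\|\pi_ku\|_{12/5}\le C2^{k/4}\|\pi_ku\|_2$ gives $\|u\|_{12/5}\le C|t|^{1/4}\|u\|_+$. By Hölder's inequality, $\|V_2\|_{+\to-}\le Cc_1|t|$.

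For small $c_1$, a Neumann series now inverts (2.3). ∎

### 2.2 Large fields

**Lemma 2.2.** *If $A,b$ are real and $[\![A]\!]\le c_1$, then*
$$\|\Theta(D_{\Theta A+b}+t)^{-1}\|_{\mathfrak S_{10}}^{10}\le C(1+\|\nabla b\|_2^2).$$

*Proof.* Write $D=D_{\Theta A+b}$. For a cube $\mathsf Q$ of side $\delta\in[a,12]$, let $H_{\mathsf Q}$ be the operator on $L^2(\mathsf Q)$ with quadratic form $\|u\|_2^2+\delta^2\|Du\|_2^2$. With $3\mathsf Q$ the concentric triple cube, put
$$\mathcal N(\mathsf Q)=\operatorname{Tr}H_{\mathsf Q}^{-5},\qquad\mathcal D(\mathsf Q)=\delta\|\nabla b\|^2_{L^2(3\mathsf Q)}.$$

*Cubes of small energy.* Suppose $\mathcal D(\mathsf Q)\le c$, with $c$ small, and let $\bar b$ be the mean on $3\mathsf Q$. By (2.1), Lemma 2.1 applies to $(b-\bar b)1_{3\mathsf Q}$ with mass $12/\delta$. By the last identity in (1.1), for $u\in L^2(\mathsf Q)$,
$$\|(1+\delta|p|)^{1/3}e^{i\bar b\cdot x}u\|_2\le C\|H_{\mathsf Q}^{1/2}u\|_2 .$$
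Hence $\mathcal N(\mathsf Q)\le C\|1_{\mathsf Q}(1+\delta|p|)^{-1/3}\|_{\mathfrak S_{10}}^{10}\le C$, because $\frac{10}3>3$.

*Subdivision.* Let $R\ge2$ and $\delta\ge Ra$. Cover $\mathsf Q$ with bounded overlap by at most $CR^3$ cubes $\mathsf Q'$ of side $\delta/R$, each meeting $\mathsf Q$. Choose $\phi_{\mathsf Q'}$ supported in $\mathsf Q'$, with $|\nabla\phi_{\mathsf Q'}|\le CR/\delta$ and $\sum\phi_{\mathsf Q'}^2\le1$, with equality on $\mathsf Q$. The map $u\mapsto(\phi_{\mathsf Q'}u)$ is an isometry, and
$$\sum_{\mathsf Q'}(\delta/R)^2\|D\phi_{\mathsf Q'}u\|_2^2\le2(\delta/R)^2\|Du\|_2^2+C\|u\|_2^2 .$$
The min-max principle and the bounded overlap give, with $C'$ independent of $R$,
$$\mathcal N(\mathsf Q)\le C'\sum_{\mathsf Q'}\mathcal N(\mathsf Q'),\qquad\sum_{\mathsf Q'}\mathcal D(\mathsf Q')\le C'R^{-1}\mathcal D(\mathsf Q).$$

*Induction.* Fix $R\ge2C'^2$. Choose $C_1$ so that $\mathcal N(\mathsf Q)\le C_1$ whenever $\mathcal D(\mathsf Q)\le c$ or $\delta\le Ra$. In the second case this is possible because $\dim L^2(\mathsf Q)$ is bounded.

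We claim that $\mathcal N\le C_1+C_2\mathcal D$, and argue from small cubes to large ones. For a cube in neither of the two cases,
$$\mathcal N(\mathsf Q)\le CC'R^3C_1+\tfrac12C_2\mathcal D(\mathsf Q)\le C_2\mathcal D(\mathsf Q),$$
provided $C_2\ge2CC'R^3C_1/c$. This proves the claim.

Finally, $\operatorname{Re}D\ge0$ and $\|[D,\Theta]\|\le C$ imply $\|H_Q^{1/2}\Theta(D+t)^{-1}\|\le C$. The quantity to be estimated is thus at most $C\mathcal N(Q)$. ∎

### 2.3 Gaussian fields

Fix $c_0\le c_1$ so small that $[\![A]\!]\le c_0$ and $\|b\|_{L^6(Q)}\le c_0$ imply $\|\Theta(b-\bar b-\bar A)\|_6\le c_1$, with means taken on $Q$. For real $A$ set
$$\alpha(A)=[\![A]\!]+\inf\big\{\|\nabla b\|_{L^2(Q)}:\ b\text{ real},\ [\![A-b]\!]\le c_0\big\}.\tag{2.4}$$

**Lemma 2.3.** *Let $A$ be a real, centred, stationary Gaussian field whose spectral density satisfies*
$$\int_{|p|\le1}\|\hat C(p)\|\,dp\le\epsilon^2,\qquad\|\hat C(p)\|\le\epsilon^2|p|^{-2},\qquad\|\hat C(p)-\hat C(-p)\|\le\epsilon^2|p|^{-3}.$$
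*If $\epsilon$ is small, then $(\mathbb E\,\alpha(A)^r)^{1/r}\le C\sqrt r\,\epsilon$ for all $r\ge1$.*

The proof is in Appendix A.

## 3 The fermionic multiscale

### 3.1 Units and free kernels

Rescale lengths so that $2^{h_M^*}=M_0$, a large fixed power of 2. Undoing this rescaling produces the powers of $M$ in Theorem 1.1. Take $N_\star=\log_2M_0+6$, so that $L\ge64$. From now on $C$ may depend on $M_0$, and $\mathsf e$ is chosen small after $M_0$.

A multiplier $F$ has *order* $\sigma$ if, in the units where $2^{h_M^*}=1$,
$$|\partial^\beta F(p)|\le C^{1+|\beta|}\beta!^2\langle p\rangle^{\sigma-|\beta|}$$
with a constant independent of all parameters. Orders add under products. The operators $g$, $(g^A)^s$ and $\mathsf s$ have orders $-1$, $-2s$ and $-6$, and $\chi_*$ has every order.

These facts follow from Cauchy estimates on complex balls of radius $c\langle p\rangle$ and from the Gevrey bound on $\chi$. For $g$ one uses that the symbol of $D_0+m$ has singular values at least $c(|p|+|m|)$ when $a|m|\le\frac12$.

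Repeated integration by parts and periodization give, in the present units,
$$|F(x)|\le Ce^{-c\sqrt{M_0|x|}}\qquad\text{for }|x|\ge\tfrac12,\text{ and for all }x\text{ if }\sigma<-d.\tag{3.1}$$
Here $c$ is independent of $M_0$.

Divide $\Lambda$ into unit cubes $\square$, and let $|\square-\square'|$ be the $\ell^\infty$ distance between centres. For a non-empty set $Y$ of cubes, let $\mathsf d(Y)$ be the minimum of $\sum_{\rm edges}|\square-\square'|^{1/2}$ over spanning trees on $Y$. Then $|Y|\le\mathsf d(Y)+1$, and $\mathsf d$ is subadditive on intersecting sets. Summing over trees gives an absolute $K_0$ with
$$\sum_{Y\ni\square}e^{-K_0\mathsf d(Y)}\le2 .$$
Put $K_1=2K_0+3$ and $K=K_0+K_1$. We take $c\sqrt{M_0}$ much larger than $K$.

### 3.2 Integration of the fermion field

Let $\mathfrak m=20M_0$, and define
$$t_l=m+\mathfrak m(1-e^{i\pi l/5}),\ \ n_l=-1\quad(1\le l\le9),\qquad t_{10}=m+\mathfrak m,\ \ n_{10}=10 .$$
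Then $\operatorname{Re}t_l\ge M_0$ and $|t_l|\le42M_0$. For real $A$ put
$$\mathsf p_A=\sum_{l=1}^{10}\mathfrak m^{l-1}(D_A+t_{10})^{-l}=\prod_{l=1}^{10}(D_A+t_l)^{-n_l},\qquad\mathsf k_A=\mathfrak m^{10}(D_A+t_{10})^{-10}.$$
Thus $(D_A+m)\mathsf p_A=1-\mathsf k_A$, and $\mathsf p_0^{-1}$ has order $1$. Define
$$\Gamma(A)=-\sum_ln_l\int_0^\infty\tau^9\operatorname{Tr}\big[(D_A+t_l+\tau)^{-10}-(D_0+t_l+\tau)^{-10}\big]d\tau.\tag{3.2}$$
For $\operatorname{Re}z>0$ we have $\int_0^T\tau^9(z+\tau)^{-10}d\tau=\log(T/z)+{\rm const}+o(1)$. Therefore $e^{\Gamma(A)}=\det\mathsf p_0/\det\mathsf p_A$. By (1.1), $\Gamma$ is even in $A$. It is also real, since the non-real $t_l$ come in conjugate pairs.

With $\delta\mathsf p=\mathsf p_A-\mathsf p_0$ and $\delta\mathsf k=\mathsf k_A-\mathsf k_0$, set
$$\mathcal K=\mathsf p_0^{-1}(\chi_*\,\delta\mathsf p-g\,\delta\mathsf k),\qquad\mathcal L=\delta\mathsf k+(D_0+m)\,\delta\mathsf p .$$
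Let $\Psi^-=\psi^--g\varphi^-$ and $\Psi^+=\psi^+-\varphi^+g$, and define
$$\mathcal I(A)=-\big(\zeta^+,\mathcal K(\zeta^-+\mathsf p_0^{-1}\Psi^-)\big)+\big(\Psi^+,\mathcal L(\zeta^-+\mathsf p_0^{-1}\Psi^-)\big).\tag{3.3}$$

**Lemma 3.1.** *If $P_1$ is the Grassmann integration with identity propagator, then*
$$e^{-(\mathcal W^{(u.v.)}-\mathcal W_0)}=\int\mathbb P(dA)\,e^{\Gamma(\mathsf e(A+J))}\int P_1(d\zeta)\,e^{\mathcal I(\mathsf e(A+J))}.$$

*Proof.* Completing the square shows that the fermionic integral in (1.2) equals
$$e^{-\mathcal W_0}\det(1+gV)\,e^{-(\Psi^+,V(1+gV)^{-1}\Psi^-)}.$$
For $V=D_A-D_0$, the definitions give $V\mathsf p_A=-\mathcal L$ and $(1+gV)\mathsf p_A=\mathsf p_0(1+\mathcal K)$. So the expression equals
$$e^{-\mathcal W_0}e^{\Gamma}\det(1+\mathcal K)\,e^{(\Psi^+,\mathcal L(1+\mathcal K)^{-1}\mathsf p_0^{-1}\Psi^-)}.$$
The last two factors are $\int P_1(d\zeta)e^{\mathcal I}$. At zeros of the determinant the identity follows by continuity. ∎

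### 3.3 Multiscale decomposition and walk expansion

For $0\le h\le N$ consider the torus $2^h\Lambda$ and the field
$$A_h(x)=2^{-h}\mathsf eA(2^{-h}x).$$
Then $D_{\mathsf eA}$ is unitarily equivalent to $2^hD_{A_h}$.

For an integer point $j$ of $2^h\Lambda$, let $Q_j,\Theta_j,\bar A_j,[\![\cdot]\!]_j,\alpha_j$ be the translates of the objects of Section 2. Fix a smooth $\theta$ supported in $[-1,1]^d$ whose translates satisfy $\sum_j\theta_j^2=1$. Define the local propagator
$$S_j=1_{Q_j}e^{-i\bar A_j\cdot(x-j)}\big(D_{\Theta_j(A-\bar A_j)}+t\big)^{-1}e^{i\bar A_j\cdot(x-j)}1_{Q_j}.$$
By (1.1), $\theta_j(D_A+t)S_j=\theta_j$. Hence
$$(D_A+t)\sum_j\theta_jS_j\theta_j=1-\sum_j[\theta_j,D_A]S_j\theta_j.\tag{3.4}$$

A *walk* $\omega$ is a sequence $j_1,\dots,j_{|\omega|}$ with steps of $\ell^\infty$ length at most $3$, together with choices $\Lambda_i\in\{\theta_{j_i},[\theta_{j_i},D_A]\}$, where $\Lambda_1=\theta_{j_1}$. Set
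$$\mathsf O_\omega(A,t)=\prod_i\Lambda_iS_{j_i}\theta_{j_i},\qquad X_\omega=\bigcup_iQ_{j_i},\qquad w_\omega=(C_0/M_0)^{|\omega|},$$
with $C_0$ a large absolute constant. The operator $\mathsf O_\omega$ acts within $X_\omega$ and depends only on the field there.

Let $Y_{h,\omega}$ be the set of unit cubes of $\Lambda$ within distance $4$ of $2^{-h}X_\omega$. It is connected, and its cardinality is at most an absolute constant times $|\omega|$. The number of walks through a point grows exponentially in $|\omega|$ at an absolute rate. So for large $M_0$ and every $x$,
$$\sum_{\omega:\,x\in X_\omega}w_\omega\,e^{2K|Y_{h,\omega}|+|\omega|}\le1.\tag{3.5}$$

For real $A$ and $\operatorname{Re}t\ge M_0$ we have $\|S_j\|\le1/M_0$, so $\|\mathsf O_\omega\|\le w_\omega$. Inverting (3.4) shows that $(D_A+t)^{-l}$ is the sum of $\mathsf O_\omega$ over the walks with exactly $l$ choices $\Lambda_i=\theta_{j_i}$. Taking $l=10$ in (3.2) gives
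$$\Gamma(\mathsf eA)=\sum_{h=0}^N\sum_\omega\Gamma_{h,\omega}(A_h),\tag{3.6}$$
where
$$\Gamma_{h,\omega}(A)=-\sum_ln_l\int_{I_h}\tau^9\operatorname{Tr}\big[\mathsf O_\omega(A,2^{-h}t_l+\tau)-\mathsf O_\omega(0,2^{-h}t_l+\tau)\big]d\tau .$$
The intervals are $I_0=[0,2M_0]$, $I_N=[M_0,\infty)$, and $I_h=[M_0,2M_0]$ otherwise.

### 3.4 Bounds for the walk expansion

For a walk $\omega$ and real fields $A,b$, abbreviate
$$\alpha=\max_i\alpha_{j_i}(A),\qquad\rho_6=\max_i\|b\|_{L^6(Q_{j_i})},\qquad\rho=\rho_6+\|\nabla b\|_{L^2(X_\omega)}.$$
Call a function $G$ of the field, with values in a normed space, *regular* if it has the following two properties.

* **(R1)** If $A,b$ are complex, with $[\![A]\!]_{j_i}\le c_0$ and $\|b\|_{L^6(Q_{j_i})}\le c_0$ for all $i$, then $G$ is analytic at $A+b$ and $\|G(A+b)\|\le Cw_\omega$.
* **(R2)** If $A,b$ are real, then $\|G(A+b)\|\le Cw_\omega(1+\alpha^2+\rho^2)$.

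**Lemma 3.2.** *Let $\operatorname{Re}t\ge M_0$ and $|t|\le50M_0$. Then $\mathsf O_\omega$ is regular in operator norm. If $|\omega|\ge10$, it is regular in trace norm. Every $\Gamma_{h,\omega}$ is regular.*

*Proof.* The field entering $S_j$ is $\Theta_jA+\Theta_j(b-\bar b_j-\bar A_j)$. In the setting of (R1), Lemma 2.1 applies to it. The phases in $S_j$ and the operators $\Lambda_i$ are bounded by absolute constants. This proves (R1) in operator norm, and (R2) in that norm was shown above.

For the trace norm, note that $\Lambda_i=\Lambda_i\Theta_{j_i}$, and estimate ten of the factors in $\mathfrak S_{10}$. For (R1) use Lemma 2.1.

For (R2), use (2.4) to write $A=A'+b'$ with $[\![A']\!]_j\le c_0$ and $\|\nabla b'\|_{L^2(Q_j)}\le\alpha+1$. The field entering $S_j$ is then $\Theta_jA'+b''$, and $\|\nabla b''\|_2\le C(1+\alpha+\rho)$ by Poincaré's inequality. Now apply Lemma 2.2.

Integrating in $\tau$ proves the last claim for $h<N$. For $h=N$ the spacing is $1$, so $\theta_j$ has bounded rank. In both settings $S_j=t^{-1}1_{Q_j}+O(|t|^{-2})$. The trace in $\Gamma_{N,\omega}$ is therefore at most $CC_0^{|\omega|}|t|^{-\max(|\omega|,11)}$, and the integral is at most $Cw_\omega$. ∎

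Let $G^{(k)}$ be the homogeneous Taylor term of degree $k$ of $G$ at $0$. Define the even remainder
$$f(A)=\tfrac12\big(G(A)+G(-A)\big)-G(0)-G^{(2)}(A).$$

**Lemma 3.3.** *Let $G$ be regular and $A,b$ real. The coefficient $G_{kl}$ of $z^kz'^l$ in $G(zA+z'b)$ satisfies*
$$\|G_{kl}\|\le Cw_\omega(\alpha/c_0)^k(\rho_6/c_0)^l.\tag{3.7}$$
*Moreover,*
$$\|G(A)-G(-A)\|\le Cw_\omega(\alpha+\alpha^2),\qquad\|G(A)+G(-A)-2G(0)\|\le Cw_\omega\alpha^2,\tag{3.8}$$
$$\|(G-G(0)-G^{(1)}-G^{(2)})(A)\|\le Cw_\omega\alpha^3,\qquad\|f(A)\|\le Cw_\omega\alpha^4,\tag{3.9}$$
$$\|f(A+b)-f(A)\|\le Cw_\omega(\alpha^8+\alpha^3\rho+\rho^2).\tag{3.10}$$

*Proof.* Inequality (3.7) is the Cauchy estimate from (R1).

Suppose $\alpha,\rho\le c_0/2$, and sum (3.7) over the relevant indices. This gives (3.8) and (3.9). For (3.10) the indices satisfy $k+l\ge4$ and $l\ge1$, and the sum is at most
$$Cw_\omega\rho(\alpha+\rho)^3\le Cw_\omega(\alpha^3\rho+\rho^2).$$

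Otherwise, (R2) and (3.7) bound every term by $Cw_\omega(1+\alpha^2+\rho^2)$, where we take $b=0$ for (3.8) and (3.9). Since $\max(\alpha,\rho)>c_0/2$, this is at most a constant times each stated bound. ∎

Gauge invariance enters at one point. Suppose $X_\omega$ fits in a box of half the side of the torus. Adding a real constant to the field then conjugates $\mathsf O_\omega$ by a phase. So $\Gamma_{h,\omega}$, its Taylor terms and its even remainder $f_{h,\omega}$ are unchanged. We may thus replace $b$ by $b-\bar b_{j_1}$ and apply (2.1) along the chain of overlapping cubes $Q_{j_i}$.

If $X_\omega$ does not fit in such a box, then $|\omega|\ge c2^h$, and we use $\|b\|_{L^6(Q_j)}\le C\|b\|_{H^1(Q_j)}$. In both cases, when $G=\Gamma_{h,\omega}$, we may use (3.7) and (3.10) with
$$\rho\le C|\omega|\big(\|\nabla b\|_{L^2(X_\omega)}+2^{-h}\|b\|_{L^2(X_\omega)}\big).\tag{3.11}$$

## 4 Bounds for the divergent terms

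Since $\Gamma$ is even, (3.6) gives
$$\Gamma(\mathsf eA)=-\tfrac12\mathsf e^2(A,\Pi A)+\sum_{h,\omega}f_{h,\omega}(A_h).\tag{4.1}$$
The first term is the quadratic part of $\Gamma$. The operator $\Pi$ is real, symmetric, translation invariant and independent of $\mathsf e$.

### 4.1 The vacuum polarization

Let $A$ be a real plane wave with unit amplitude and momentum $p$. Then $|A_h|\le|\mathsf e|2^{-h}$ and $|\nabla A_h|\le C|\mathsf e|2^{-2h}|p|$. Apply (3.7) with $b=A_h$, once directly and once with (3.11). This gives
$$|\Gamma^{(2)}_{h,\omega}(A_h)|\le Cw_\omega|\omega|^3\mathsf e^22^{-2h}\min\{1,2^{-2h}\langle p\rangle^2\}.$$
There are at most $2^{3h}L^d$ starting points for $\omega$. Hence
$$\|\hat\Pi(p)\|\le C\sum_h2^h\min\{1,2^{-2h}\langle p\rangle^2\}\le C\langle p\rangle.\tag{4.2}$$

Split the kernel as $\Pi=\Pi_1+\Pi_2$, according to $|x|\le1$ or $|x|>1$. The kernel of $\Pi_2$ is a sum of products of two free propagators with masses $t_l$. It therefore obeys (3.1) everywhere, and so $\Pi_1$ obeys (4.2).

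We now construct an approximate square root of $((g^A)^{-1}+\mathsf e^2\Pi)^{-1}$ with finite range. Let $\kappa_0$ have kernel $\chi(|x|)(g^A)^{1/2}(x)$, and put
$$B=\mathsf e^2\kappa_0\Pi_1\kappa_0,\qquad B'=\mathsf e^2\kappa_0\Pi_2\kappa_0,\qquad\kappa=\kappa_0(1-\tfrac12B).$$
The range of $\kappa$ is at most $4$. Define $E$ and $E'$ by
$$\kappa_0(g^A)^{-1}\kappa_0=1+E,\qquad\kappa^T\big((g^A)^{-1}+\mathsf e^2\Pi\big)\kappa=1+E+E'.$$
We claim that, with $o(1)\to0$ as $M_0\to\infty$,
$$\|1_\square E1_{\square'}\|_{\mathfrak S_2}\le o(1)\,e^{-K|\square-\square'|^{1/2}},\qquad\|1_\square E'1_{\square'}\|_{\mathfrak S_2}\le C\mathsf e^2e^{-K|\square-\square'|^{1/2}}.\tag{4.3}$$

For $E$, write $\kappa_0=(g^A)^{1/2}(1-\mathsf r)$. Then $E=\mathsf r^2-2\mathsf r$, and
$$\mathsf r=(g^A)^{5/2}(-\Delta+M^2)^3\big[(g^A)^{1/2}-\kappa_0\big].$$
In the units where $2^{h_M^*}=1$, the bracket is supported in $|x|\ge M_0/2$. There its differences up to order six are bounded by an absolute constant times $e^{-c\sqrt{|x|}}$. In the present units, $|\mathsf r(x)|$ is therefore at most an absolute constant times $M_0^de^{-c\sqrt{M_0}}e^{-c\sqrt{M_0|x|}}$. This proves the first bound.

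For $E'$, the term linear in $B$ alone cancels:
$$E'=-\tfrac34B^2+\tfrac14B^3+(1-\tfrac12B)(E+B')(1-\tfrac12B)-E .$$
The operator $B$ has finite range, and $\|\hat B(p)\|\le C\mathsf e^2\langle p\rangle^{-1}$. Since $\int\langle p\rangle^{-4}dp\le C$, the kernel of $B^2$ has $L^2$ norm at most $C\mathsf e^4$. The remaining terms contain $B^2$, $E$ or $\Pi_2$, multiplied by bounded operators of finite range. This proves the second bound.

The same estimates show that $\kappa_0$ and $\kappa$ are invertible, and that
$$\|\hat\kappa(p)\|\le C\langle p\rangle^{-1},\qquad\|\hat\kappa(p)-\hat\kappa(-p)\|\le C\langle p\rangle^{-2}.$$

From now on $A=\kappa\xi$, where $\xi$ is white noise on $\Lambda$, with expectation $\mathbb E$. The spectral density of $A_h$ is $\mathsf e^22^{(d-2)h}(\hat\kappa\hat\kappa^*)(2^hp)$. So Lemma 2.3 applies with $\epsilon=C|\mathsf e|2^{-h/2}$, and for each walk
$$\|\alpha\|_{L^r}\le C|\omega|\sqrt r\,|\mathsf e|2^{-h/2}.\tag{4.4}$$
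The same holds for the field $\kappa_0\xi$.

### 4.2 The higher-order terms

For a random variable $u$ write $\|u\|_*=\sup_{r\ge1}r^{-1}\|u\|_{L^r}$. Define
$$U(Y)=\sum_{h,\omega:\,Y_{h,\omega}=Y}\big(f_{h,\omega}(A_h)-\mathbb Ef_{h,\omega}(A_h)\big).$$
It depends only on $\xi$ in $Y$.

We use the dual form of Talagrand's Gaussian transport inequality [Ta, BoG]:
$$F(\xi+v)\le G(\xi)+\tfrac12\|v\|_2^2\ \text{ for all }\xi,v\quad\Longrightarrow\quad\mathbb Ee^F\le e^{\mathbb EG}.\tag{4.5}$$

**Proposition 4.1.** *Uniformly in $N$,*
$$\|U(Y)\|_*\le C\mathsf e^2e^{-K\mathsf d(Y)},\qquad\|U(Y)\|_{L^2}\le C\mathsf e^4e^{-K\mathsf d(Y)}.$$

*Proof.* Shifting $\xi$ by $v$ shifts $A$ by $b=\kappa v$, with $\|b\|_{H^1}\le C\|v\|_2$. For the rescaled shift $b_h$, (3.11) reads
$$\rho^2\le C|\omega|^2\mathsf e^22^{-h}\|b\|^2_{H^1(2^{-h}X_\omega)}.$$
Insert this in (3.10), and use $\alpha^3\rho\le2^{-h/2}\alpha^6+2^{h/2}\rho^2$. The change in $f_{h,\omega}$ is then at most
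$$Cw_\omega\big(\alpha^8+2^{-h/2}\alpha^6\big)+Cw_\omega|\omega|^2\mathsf e^22^{-h/2}\|b\|^2_{H^1(2^{-h}X_\omega)}.$$

Now sum over $h$ and $\omega$ with $Y_{h,\omega}=Y$. By (3.5), the second terms add up to at most $\frac12u\|v\|_2^2$, where $u=C\mathsf e^2e^{-K\mathsf d(Y)}$.

The first terms add up to a variable $\mathcal Z(\xi)$ that does not depend on $v$. At scale $h$ there are at most $2^{3h}|Y|$ starting points. By (3.5) and (4.4),
$$\mathbb E\mathcal Z\le Ce^{-K\mathsf d(Y)}\sum_h2^{3h}\big(\mathsf e^82^{-4h}+\mathsf e^62^{-7h/2}\big)\le C\mathsf e^4u .$$

Apply (4.5) with $F=\pm U/u$ and $G=(\pm U+\mathcal Z)/u$. Since $\mathbb EU=0$, we obtain $\mathbb E\cosh(U/u)\le e^{C\mathsf e^4}$. Both bounds follow. ∎

## 5 Proof of Theorems 1.1 and 1.3

### 5.1 The complete generating functional

Replace the sources by $\mathsf s\psi$, $\mathsf s\varphi$ and $\tilde J=\delta_0\mathsf sJ$, where $\delta_0>0$ is a small constant.

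Consider power series in the external variables $\psi_x^\pm,\varphi_x^\pm,J_x$ and in $\zeta$. Write such a series as a sum of terms $c\,\mathcal M\prod_i(f_i,\zeta^\pm)$, with $\mathcal M$ a monomial in the external variables. Its norm is the infimum of $\sum|c|\prod_i\|f_i\|_2$ over these representations. This norm has four properties:

* It is submultiplicative.
* On series without $\zeta$, it is the sum of the $L^1$ norms of the kernels.
* The norm of $(\zeta^+,T\zeta^-)$ is at most $\|T\|_{\mathfrak S_1}$.
* By Gram's inequality, $\int P_1(d\zeta)$ is a contraction.

For a random series, $\|\cdot\|_*$ and $\|\cdot\|_{L^2}$ are applied to its norm. A series is *localized in $Y$* if it is Grassmann-even and involves only variables, including $\xi$, in $Y$. Write $\langle\cdot\rangle=\mathbb E\int P_1(d\zeta)$.

**Lemma 5.1.** *There is an absolute $\eta_0>0$ with the following property. Let $\mathcal U(Y)$ be localized in $Y$ and $F$ in $Y_0$, with*
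$$\|\mathcal U(Y)\|_*\le\eta_0e^{-K_1\mathsf d(Y)},\qquad\|F\|_{L^2}\le\eta_0e^{-K_1\mathsf d(Y_0)}.$$
*Then $\langle(1+F)e^{\sum_Y\mathcal U(Y)}\rangle=e^{\sum_Y\mathcal E(Y)}$, where $\mathcal E(Y)$ is localized in $Y$ and*
$$\sum_{Y\ni\square}e^{\mathsf d(Y)}\|\mathcal E(Y)\|\le1\qquad\text{for every }\square.$$
*The term $\mathcal E(Y)$ is analytic in $\mathcal U$ and $F$, and does not depend on $F$ unless $Y\supset Y_0$.*

The proof is in Appendix B.

In Lemma 3.1, shift $A\to A-\tilde J$, insert (4.1), and substitute $A=\kappa\xi$. Let colons denote subtraction of the mean. Let $\mathcal I^{\rm odd}$ and $\mathcal I^{\rm even}$ be the parts of $\mathcal I(\mathsf e\kappa\xi)$ that are odd and even in $\xi$. Define
$$\begin{aligned}\mathcal U_0&=-\tfrac12{:}(\xi,E\xi){:}+(\kappa_0\xi,(g^A)^{-1}\tilde J),\\ \mathcal U_1&=\mathcal I^{\rm odd},\\ \mathcal U_2&=\mathcal I^{\rm even}-\tfrac12{:}(\xi,E'\xi){:}-\tfrac12(\kappa_0B\xi,(g^A)^{-1}\tilde J)+\sum_YU(Y),\end{aligned}$$
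and
$$Z(z)=\big\langle e^{\mathcal U_0+z\mathcal U_1+z^2\mathcal U_2}\big\rangle,\qquad Z'(z)=\mathbb Ee^{-\frac12:(\xi,(E+z^2E')\xi):}.$$

Under the weight $e^{-(\xi,E\xi)/2}$, the field $\kappa_0\xi$ has covariance $g^A$. Hence $Z(0)=Z'(0)e^{(\tilde J,(g^A)^{-1}\tilde J)/2}$, and we obtain
$$\mathcal W_0-\mathcal W^{(u.v.)}=\log\frac{Z(1)}{Z(0)}-\log\frac{Z'(1)}{Z'(0)}-\tfrac12\log\det(1+\mathsf e^2g^A\Pi)+\sum_{h,\omega}\mathbb Ef_{h,\omega}.\tag{5.1}$$
Only the first term depends on the sources.

**Lemma 5.2.** *Choose $M_0$ large, then $\delta_0$ small, then $\mathsf e$ small. Each $\mathcal U_k$ is a sum of terms $\mathcal U_k(Y)$ localized in $Y$, with*
$$\|\mathcal U_0(Y)\|_*\le\tfrac12\eta_0e^{-K\mathsf d(Y)},\qquad\|\mathcal U_k(Y)\|_*\le C|\mathsf e|^ke^{-K\mathsf d(Y)}\quad(k=1,2).$$

*Proof.* Split the quadratic forms and the $J$ terms over pairs of cubes. For the quadratic forms, use (4.3) and the Gaussian hypercontractive bound $\|{:}(\xi,T\xi){:}\|_*\le C\|T\|_{\mathfrak S_2}$. For the $J$ terms, $(g^A)^{-1}\mathsf s$ has order $-4$, so (3.1) applies. They carry the factors $\delta_0$ and $\delta_0\mathsf e^2$ respectively. The terms $U(Y)$ are covered by Proposition 4.1.

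In (3.3), expand $\delta\mathsf p$ and $\delta\mathsf k$ in walks with $h=0$ and $t=t_{10}$. Each term has the form
$$(\Phi^+,F\,\delta\mathsf O_\omega\,F'\Phi'^-),$$
where $\delta\mathsf O_\omega=\mathsf O_\omega(\mathsf eA)-\mathsf O_\omega(0)$, the fields $\Phi,\Phi'$ are among $\zeta,\psi,\varphi$, and $F,F'$ have order at most $0$. Restrict $\Phi^+$ to $\square$ and $\Phi'^-$ to $\square'$, and assign the term to $Y=Y_{0,\omega}\cup\{\square,\square'\}$.

By (3.1), the blocks of $F$ and $F'$ between cubes decay in operator norm, at a rate much larger than $K$. There are three cases.

* One of the fields is external. The multiplier next to it has order at most $-5$, so its kernel is bounded and decaying. The operator norm of $\delta\mathsf O_\omega$ then suffices.
* Both fields are $\zeta$, and the walk comes from $\delta\mathsf k$. Then $|\omega|\ge10$, and we use the trace norm of $\delta\mathsf O_\omega$.
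* Both fields are $\zeta$, and the walk comes from $\delta\mathsf p$. Then $F$ is a multiple of $(\mathsf p_0^{-1}\chi_*\mathsf s^{-1})\mathsf s$. Both factors have decaying Hilbert–Schmidt blocks, so the blocks of $F$ decay in trace norm. Again the operator norm of $\delta\mathsf O_\omega$ suffices.

In the required norm, Lemma 3.2 and (3.8) bound the odd part of $\delta\mathsf O_\omega$ by $Cw_\omega(\alpha+\alpha^2)$, and the even part by $Cw_\omega\alpha^2$. By (4.4), $\|\alpha\|_*\le C|\omega||\mathsf e|$ and $\|\alpha^2\|_*\le C|\omega|^2\mathsf e^2$. Summing with (3.5) completes the proof. ∎

### 5.2 Bounds for the kernels

By Lemma 5.2, Lemma 5.1 applies to $Z(z)$ in a disc $|z|\le1/(C|\mathsf e|)$. Points in $Y$ satisfy $\sqrt{\operatorname{diam}\underline x}\le C(1+\mathsf d(Y))$. So, for small $c_\star$, each kernel of $\log Z(z)-\log Z(0)$ is analytic in this disc and has $\|\cdot\|_1^w\le C$.

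This kernel vanishes at $z=0$. Every $\psi^+$ or $\varphi^+$ comes with at least one factor $z$, so the kernel vanishes to order at least $n$. The substitution $\xi\to-\xi$ shows that $Z$ is invariant under $(z,J)\to(-z,-J)$, so the kernel has parity $(-1)^\ell$ in $z$.

Its order of vanishing is thus at least $\nu$. The Schwarz lemma at $z=1$ gives
$$\|W_{q,\tilde q,\ell}\|_1^w\le C\delta_0^{-\ell}(C|\mathsf e|)^\nu .$$
This is the first bound in (1.3).

The same argument bounds the constant parts of the first two terms of (5.1) by $C\mathsf e^2L^d$. By (4.2), the third term is at most $C\mathsf e^2L^d\int\langle p\rangle^{-1}dp\le C\mathsf e^2L^da^{-2}$. By (3.9) and (4.4), the fourth is at most $C\mathsf e^4L^d\sum_{h\le N}2^h$. This proves the bound on $\mathcal F$.

### 5.3 Correlation functions

Let $\mathcal U=\mathcal U_0+\mathcal U_1+\mathcal U_2$. Define $\mathcal U^\flat$ from $\mathcal U$ by three changes:

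* drop $U$;
* keep only the part of $E'$ that is linear in $\mathsf e^2$;
* replace $\mathcal I(\mathsf e\kappa\xi)$ by $(\mathcal I^{(1)}+\mathcal I^{(2)})(\mathsf e\kappa_0\xi)$.

Then $\mathcal U^\flat$ is a quadratic polynomial in $\mathsf e$. By (3.7) and the proof of Lemma 5.2, it satisfies the hypothesis of Lemma 5.1 for complex $\mathsf e$ in a fixed disc. So each kernel of $\log\langle e^{\mathcal U^\flat}\rangle$ is a quadratic polynomial in $\mathsf e$ plus $O(|\mathsf e|^3)$.

The difference $\mathcal R=\mathcal U-\mathcal U^\flat$ satisfies
$$\|\mathcal R(Y)\|_{L^2}\le C|\mathsf e|^3e^{-K\mathsf d(Y)}.$$
For $U$ this is Proposition 4.1, and for $E'$ it follows from the proof of (4.3). For $\mathcal I$, first use (3.9). Then use (3.7) with $b=\frac12\mathsf e\kappa_0B\xi$, which is a Gaussian field of pointwise variance at most $C\mathsf e^6$.

For $0\le s\le1$, the potential $\mathcal U^s=\mathcal U^\flat+s\mathcal R$ satisfies the hypothesis of Lemma 5.1, by convexity. Moreover
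$$\partial_s\log\langle e^{\mathcal U^s}\rangle=\sum_Y\partial_\sigma\big|_{\sigma=0}\log\big\langle(1+\sigma\mathcal R(Y))e^{\mathcal U^s}\big\rangle .$$
By Lemma 5.1 and a Cauchy estimate in $\sigma$, the $Y$ term has weighted norm at most
$$\eta_0^{-1}e^{K_1\mathsf d(Y)}\|\mathcal R(Y)\|_{L^2}\le C|\mathsf e|^3e^{-K_0\mathsf d(Y)}.$$
The sum over $Y$ is at most $C|\mathsf e|^3L^d$.

Hence $W_{q,\tilde q,\ell}$ differs from a fixed quadratic polynomial in $\mathsf e$ by at most $C\delta_0^{-\ell}|\mathsf e|^3$. That polynomial must be $W^{[2]}_{q,\tilde q,\ell}$, which proves (1.4).

For $|p|\le M$ we have $\hat{\mathsf s}(p)\ge\frac18$. So (1.3) for $W_{0,2,0}$ and (1.4) for $W_{0,0,2}$ give (1.5). Theorem 1.1 is proved. ∎

*Proof of Theorem 1.3.* We used only three properties of $g$ and $\chi_*$: that $g(D_0+m)=1-\chi_*$, that $g$ has order $-1$, and that $\chi_*$ has every order. If $|m|\ge\vartheta M$, they hold for $\chi_*=0$ and $g=(D_0+m)^{-1}$, with constants depending on $\vartheta$. The proof then applies with $M_0$ depending on $\vartheta$. ∎

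## A The Gaussian estimates

We prove Lemma 2.3, and may assume $r\ge2$. The first two terms of (2.2) satisfy the required bound, because $\mathbb E|\bar A|^2\le C\epsilon^2$ and $\mathbb E|A(x)|^2\le C\epsilon^2/a$.

For the other terms we use the type 2 inequality for $\mathfrak S_{48}$ [TJ], together with Gaussian moment comparison [LT]. For independent standard Gaussians $g_l$ and operators $X_l$, it states that
$$\Big\|\sum_lg_lX_l\Big\|_{L^r(\mathfrak S_{48})}\le C\sqrt r\Big(\sum_l\|X_l\|_{\mathfrak S_{48}}^2\Big)^{1/2}.\tag{A.1}$$
We apply it to the expansion of $A$ in independent real Fourier modes.

The operator $V_1$ is a finite sum of terms $A'R$. Here $A'$ is a component of $A$ shifted by at most one step, and $R$ is a product of a constant matrix, a lattice shift and $\Theta$. It can equally be written as a sum of terms $RA'$.

Fix $k$. Put $\mathsf L=(1-2^{-2k}\Delta)^2$ and $\{p\}=1+2^{-k}|p|$, so that the symbol of $\mathsf L$ is comparable to $\{p\}^4$. The Leibniz rule and (2.1) give
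$$\|\mathsf LRP_k\|\le C,\qquad\|\mathsf LRP_k\|_{\mathfrak S_{48}}\le C2^{k/16},\tag{A.2}$$
and likewise for $P_kR\mathsf L$.

**The linear term.** We have $\|P_ke^{ip\cdot x}\mathsf L^{-1}\|\le C\{p\}^{-4}$ and $\int\|\hat C(p)\|\{p\}^{-8}dp\le C\epsilon^22^k$. By (A.1) and (A.2), $\|P_kV_1P_k\|$ has $L^r$ norm at most $C\sqrt r\,\epsilon2^{9k/16}$. This is summable against $2^{-5k/8}$.

**Fluctuation of the quadratic term.** Let $\mathcal Q(A,\tilde A)=P_kV_1(A)D_{>k}^{-1}V_1(\tilde A)P_k$, with $\tilde A$ an independent copy of $A$. Jensen's inequality and the rotation to $(A\pm\tilde A)/\sqrt2$ give
$$\|\mathcal Q(A,A)-\mathbb E\mathcal Q(A,A)\|_{L^r}\le2\|\mathcal Q(A,\tilde A)\|_{L^r}.$$
The symbol of $D^{-1}_{>k}$ at $q+p'$ is at most $C2^{-k}\{q\}/\{p'\}$. Hence
$$\|\mathsf L^{-1}e^{ip\cdot x}D_{>k}^{-1}e^{ip'\cdot x}\mathsf L^{-1}\|\le C2^{-k}\{p'\}^{-1}\{p+p'\}^{-3}.$$
Separating the regions $|p|\ge|p'|/2$ and $|p|<|p'|/2$ gives
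$$\int\|\hat C(p)\|\{p+p'\}^{-6}dp\le C\epsilon^22^k\{p'\}^{-2}.$$
Consequently
$$\iint\|\hat C(p)\|\,\|\hat C(p')\|\,2^{-2k}\{p'\}^{-2}\{p+p'\}^{-6}\,dp\,dp'\le C\epsilon^4 .$$
Two applications of (A.1), with Minkowski's inequality and (A.2), bound the fluctuation by $Cr\epsilon^22^{k/16}$. This is summable against $2^{-k/4}$.

**Mean of the quadratic term.** The mean is a finite sum of operators $P_kR\,\Sigma\,R'P_k$. Each $\Sigma$ is a multiplier of the form
$$\Sigma(q)=\int dp\;\hat C_{\mu\nu}(p)\,e^{iap\cdot y}\,\hat D_{>k}^{-1}(q+p),\qquad y\in\mathbb Z^d,\ |y|\le2 .$$
The region $|p|\le4(2^k+|q|)$ contributes at most $C\epsilon^2\{q\}$. In the complementary region,
$$e^{iap\cdot y}\hat D_0(q+p)^{-1}=\hat D_0(p)^{-1}+O(a+|q||p|^{-2}),\qquad\hat D_0(p)^{-1}+\hat D_0(-p)^{-1}=O(a).$$
After symmetrizing under $p\to-p$, the integrand is therefore at most $C\epsilon^2\big(a|p|^{-2}+(1+|q|)|p|^{-4}\big)$. Its integral over this region is at most $C\epsilon^2$.

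Thus $\|\Sigma(q)\|\le C\epsilon^2\{q\}$, and by (A.2) the mean has norm at most $C\epsilon^2$. This cancellation is the reason no mass counterterm is needed. We have shown that $\|[\![A]\!]\|_{L^r}\le C\sqrt r\,\epsilon$.

**The infimum in (2.4).** Write $A=\hat C(p)^{1/2}\xi$. Since $\|\nabla\hat C(p)^{1/2}\|\le C\epsilon$, the infimum is a $C\epsilon$-Lipschitz function of $\xi$. It vanishes when $[\![A]\!]\le c_0$, an event of probability at least $\frac12$ for small $\epsilon$. By Gaussian concentration about the median [LT], its $L^r$ norm is at most $C\sqrt r\,\epsilon$. ∎

## B The cluster expansion

We prove Lemma 5.1 using two known results.

*Finner's inequality* [Fi]. On a product probability space, let $u_i$ depend on the coordinates in $Y_i$. If $\sum_{i:\,\square\in Y_i}1/r_i\le1$ for every $\square$, then $\mathbb E\prod|u_i|\le\prod\|u_i\|_{L^{r_i}}$.

*The Kotecký–Preiss criterion* [KP]. Consider a gas of disjoint polymers $X$ whose activities satisfy $\sum_{X\ni\square}\|\mathfrak z(X)\|e^{|X|+\mathsf d(X)}\le1$ for every $\square$. Then the cluster series for the logarithm of the partition function converges absolutely. The clusters containing $\square$, weighted by $e^{\sum\mathsf d(X)}$, have total norm at most $1$. The proof is by majorization, so it applies to activities in a commutative Banach algebra.

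Expand
$$(1+F)\prod_Y\big(1+(e^{\mathcal U(Y)}-1)\big),$$
and group the chosen factors into families connected by overlap. The average $\langle\cdot\rangle$ factorizes over disjoint supports, so we obtain a polymer gas.

Put $r_Y=4e^{K_0\mathsf d(Y)}$, so that $\sum_{Y\ni\square}1/r_Y\le\frac12$, and give $F$ the exponent $2$. For small $\eta_0$,
$$\|e^{\mathcal U(Y)}-1\|_{L^{r_Y}}\le\sum_{k\ge1}\frac{(kr_Y\|\mathcal U(Y)\|_*)^k}{k!}\le v_Y:=8e\,\eta_0\,e^{-(K_0+3)\mathsf d(Y)}.$$
Also $\|F\|_{L^2}\le v_{Y_0}$. By Gram's and Finner's inequalities, the activity of a connected family has norm at most $\prod v_Y$.

Let $\tilde v_Y=v_Ye^{|Y|+\mathsf d(Y)}$. For small $\eta_0$ we have $\sum_{Y\ni\square}\tilde v_Ye^{|Y|}\le1$, where the sum includes the extra term for $F$.

Let $s_k$ be the supremum over $\square$ of $\sum\prod\tilde v_Y$, taken over connected families with at most $k$ members whose union contains $\square$. Removing a member that contains $\square$ gives
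$$s_{k+1}\le\sup_\square\sum_{Y\ni\square}\tilde v_Ye^{|Y|s_k}.$$
So $s_k\le1$ for all $k$. Since $|\cdot|$ and $\mathsf d$ are subadditive on connected families, this is the Kotecký–Preiss condition.

Define $\mathcal E(Y)$ as the sum of the clusters whose union is $Y$. The bound and the localization follow at once, and analyticity follows from uniform convergence. ∎
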